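# Algebraic phase transition at arbitrary drift velocity and exact bound states of potential wells moving on a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A power-law well $V_0|n-vt|^\alpha$ drifting rapidly on a lattice has been predicted to undergo a delocalization-localization transition at $\alpha=1$. Here the transition is proved for every nonzero drift velocity. Apart from finitely many bound states that travel with the well, a localized wave packet spreads as $t^{1-\alpha}$ for $\alpha<1$, approaches a Bloch oscillation for $\alpha=1$, and freezes for $\alpha>1$. Travelling bound states are absent for almost all parameters, and whenever the drift is at least as fast as the largest group velocity. Contrary to earlier claims, however, they do exist. If $\alpha$ is not an even integer, every sufficiently deep well drags a state without any radiation at many special velocities. At these velocities a single-site excitation spreads ballistically, on both sides of the transition.

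## 1. Introduction

The discrete Schrödinger equation is not covariant under Galilean boosts, so the behavior of a potential on a lattice depends on its speed. A barrier that drifts fast enough stops reflecting [3], and the bound states of a moving well generally turn into resonances [2].

Longhi [1] recently studied the drifting well $V_0|n-vt|^\alpha$. From simulations and a linearization of the potential, for a drift much faster than the hopping rate, he predicted delocalization for $\alpha<1$, Bloch oscillations for $\alpha=1$ and frozen dynamics for $\alpha>1$. The linearized problem is the solvable model of a time-dependent uniform force [4]. Reference [1] regards fast drift as essential for freezing, and argues that no bound state survives at any $v\ne0$. To our knowledge, neither the transition nor these two statements have been examined rigorously.

In this work we determine the long-time dynamics for all $\alpha>0$ and all $v\neq0$, without linearization. We obtain the exact spreading exponent and the limiting distribution, and show that fast drift is not needed. The only obstruction is a finite-dimensional space of travelling bound states. We prove that this space is trivial for almost all parameters, but not for all. The states we construct are linear counterparts of sliding lattice solitons [5], and examples of Floquet bound states in the continuum, which are known in other driven lattices [6]. The proofs are given in the appendices.

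## 2. Bound states of the drifting well

We consider

$$
i\frac{d\psi_n}{dt}=-\kappa(\psi_{n+1}+\psi_{n-1})+V_0|n-vt|^\alpha\psi_n \tag{1}
$$

on $\ell^2(\mathbb Z)$, with $\kappa,V_0,\alpha,v>0$. Negative $v$ follows by reflection. Let $N$ be the position operator and $S$ the shift, $S\delta_n=\delta_{n+1}$. With

$$
s=vt,\qquad X=N-s,\qquad h=v/V_0,\qquad \epsilon=\kappa/V_0,
$$

Eq. (1) becomes

$$
ih\,\partial_s\psi=K(s)\psi,\qquad K(s)=|X|^\alpha-\epsilon(S+S^*). \tag{2}
$$

Its propagator obeys $U(s+1,s'+1)=SU(s,s')S^*$. The motion seen from the well is therefore governed by the unitary operator

$$
F=S^*U(1,0).
$$

Let $\mathcal B$ be the closed span of the eigenvectors of $F$. An eigenvector with eigenvalue $e^{-iE/v}$ generates a travelling bound state $\psi_n(t)=e^{-iEt}f(n-vt)$, where $f\in L^2(\mathbb R)$ solves

$$
ivf'(x)-\kappa\{f(x+1)+f(x-1)\}+V_0|x|^\alpha f(x)=Ef(x). \tag{3}
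$$

We call a vector *localized* if it decays faster than every power of $|n|$.

**Theorem 1.**

(a) The space $\mathcal B$ is finite-dimensional and consists of localized vectors.

(b) If $v\ge2\kappa$, then $\mathcal B=\{0\}$.

(c) For fixed $\alpha,V_0,v$, the values of $\kappa$ with $\mathcal B\neq\{0\}$ have no finite accumulation point. In particular, $\mathcal B=\{0\}$ for almost all $(\kappa,V_0,v)$.

Reference [1] concludes that $\mathcal B=\{0\}$ always, by neglecting $f(x\pm1)$ against $|x|^\alpha f(x)$ in Eq. (3). A rapidly decaying function need not allow this, and the conclusion is false.

**Theorem 2.** Suppose that $\alpha>0$ is not an even integer. There are $c,\epsilon_*>0$ such that, whenever $\epsilon=\kappa/V_0<\epsilon_*$, the interval

$$
\epsilon^{5/4}\le v/\kappa\le2\epsilon^{5/4}
$$

contains at least $c\,\epsilon^{-9/4}$ velocities at which $\dim\mathcal B=1$. At these velocities, $\mathcal B$ is spanned by a vector $\delta_0+\epsilon(\delta_1+\delta_{-1})+o(\epsilon)$, as $\epsilon\to0$.

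The mechanism is an interference effect. In this regime the lowest state follows the well from site to site with negligible Landau-Zener loss. Each time the cusp of the potential crosses the occupied site, it sheds onto both neighbors an amplitude proportional to

$$
\beta=\Gamma(\alpha+1)\sin(\pi\alpha/2)\,\epsilon h^\alpha. \tag{4}
$$

The amplitude shed forward reaches the rear neighbor one period later. There it meets the amplitude newly shed backward, and at suitable velocities the two cancel. Appendix C shows that the cancellation can be made exact.

Some restriction on $\alpha$ is necessary. For $\alpha=2$, Eq. (3) is a Wannier-Stark equation in momentum space and has no normalizable solution [2].

## 3. The phase transition at arbitrary velocity

For a normalized state, let $\langle n(t)\rangle$ and $\sigma^2(t)$ be the mean and variance of the distribution $|\psi_n(t)|^2$. Define

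$$
\varrho(t)=\frac{2\kappa}{\alpha V_0}(vt)^{1-\alpha},\qquad \eta(t)=V_0v^{\alpha-1}t^\alpha,\qquad H_{\rm WS}=-\kappa(S+S^*)-V_0N .
$$

**Theorem 3.** For all $\alpha,\kappa,V_0,v>0$ there is a unitary map $\psi(0)\mapsto\chi$ from $\mathcal B^\perp$ onto $\ell^2(\mathbb Z)$ such that the following holds for normalized $\psi(0)\perp\mathcal B$ as $t\to\infty$. The statements about $\sigma^2$ assume that $\psi(0)$ is localized.

(i) *Delocalization, $\alpha<1$.* Put $d\mu=|\sum_n\chi_ne^{-ikn}|^2\,dk/2\pi$ on $[-\pi,\pi]$. For every bounded continuous $f$,

$$
\sum_nf\!\left(\frac n{\varrho(t)}\right)|\psi_n(t)|^2-\int f\big(-\cos(k+\eta(t))\big)\,d\mu(k)\longrightarrow0. \tag{5}
$$

Moreover,

$$
\sigma^2(t)=\varrho(t)^2\,\{D(\eta(t))+o(1)\},\qquad D(\eta)=\operatorname{Var}_\mu\cos(k+\eta),\qquad \min_\eta D>0. \tag{6}
$$

(ii) *Bloch oscillations, $\alpha=1$.* For a real function $\gamma$,

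$$
\|\psi(t)-e^{i\gamma(t)}e^{-itH_{\rm WS}}\chi\|\to0 .
$$

The variance is a function of period $2\pi/V_0$, plus $o(1)$.

(iii) *Freezing, $\alpha>1$.* One has $\sum_n\big||\psi_n(t)|^2-|\chi_n|^2\big|\to0$, and $\sigma^2(t)$ has a finite limit.

Finally, let $\psi(0)$ be any normalized localized state, and let $p$ be the squared norm of its projection on $\mathcal B$. Then, for every $\alpha$,

$$
\langle n(t)\rangle=p\,vt+o(t),\qquad \sigma^2(t)=p(1-p)v^2t^2+o(t^2). \tag{7}
$$

Theorems 1 and 3 establish the transition for every localized initial state when $v\ge2\kappa$, and for almost all parameters when $v<2\kappa$. For such parameters and $\alpha>1$, the spreading observed at slow drift in Ref. [1] can only be a transient.

Below the transition, $\sigma(t)$ lies between two positive multiples of $t^{1-\alpha}$ at large times. The linearized model of Ref. [1] gives $\sigma^2\sim\varrho^2/2$, which is Eq. (6) for uniform $\mu$. In the exact dynamics $\mu$ can be any absolutely continuous probability measure, so the rescaled distribution in general keeps oscillating. Its time average is always the arcsine law, because $\eta(t)$ equidistributes modulo $2\pi$.

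At the velocities of Theorem 2 the transition fails for the excitation $\psi(0)=\delta_0$ studied in Ref. [1]. There $1-p=2\epsilon^2(1+o(1))$, so Eq. (7) gives ballistic growth of $\sigma$, even for $\alpha>1$.

## 4. Experimental signatures

The coupled fiber loops proposed in Ref. [1] allow the drift velocity to be scanned, which suggests two tests. For $\alpha<1$, the ratio $\sigma^2/\varrho^2$ should approach a $\pi$-periodic function of $\eta$. For a deep, slow well, the radiation left behind should vanish at a sequence of velocities.

Our theorems concern Eq. (1), which the fiber loops realize only approximately. We have not estimated $\epsilon_*$ or the duration of the transients.

## 5. Conclusions

The algebraic transition at $\alpha=1$ occurs at every drift velocity, outside a finite-dimensional space of travelling bound states. The spreading exponent in the delocalized phase is exactly $1-\alpha$. The bound states require fine tuning, but they exist for every $\alpha$ that is not an even integer. Their existence for $\alpha=4,6,\dots$, and the largest ratio $v/\kappa$ at which they can occur, remain open.

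## Appendix A. Long-time dynamics

Write $\langle x\rangle=(1+x^2)^{1/2}$. Let $\ell^2_r$ be the space with norm $\|u\|_r=\|\langle N\rangle^ru\|$, and let $\|\cdot\|_{r\to r'}$ denote operator norms between these spaces. Commuting powers of $N$ through Eq. (2) gives

$$
\|U(s,s')\|_{r\to r}\le C_r(1+\epsilon|s-s'|/h)^r,\qquad r\ge0. \tag{A.1}
$$

The antiunitary map $(\Theta u)_n=\overline{u_{-n}}$ satisfies $\Theta U(s,s')\Theta=U(-s,-s')$, and hence $\Theta F\Theta=F^{-1}$.

### A.1 Normal form

We adapt the normal-form method of Bambusi, Grébert, Maspero and Robert [7]. A *band operator of order $m$* is a finite sum $\sum_jS^jp_j(X)$ with smooth coefficients satisfying $|p_j^{(k)}(x)|\le C_k\langle x\rangle^{m-k}$. We have

$$
[S^jp(X),S^lg(X)]=S^{j+l}\big\{(p(X+l)-p(X))g(X)-(g(X+j)-g(X))p(X)\big\}. \tag{A.2}
$$

Thus a commutator of orders $m$ and $m'$ has order $m+m'-1$. Differentiation in $s$ lowers the order by one.

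We write $A=O(\langle X\rangle^m)$ if $\langle X\rangle^rA\langle X\rangle^{-r-m}$ is bounded uniformly in $s$ for each $r$. A symmetric band operator $G$ of order less than one is essentially self-adjoint, and $e^{iG}=O(\langle X\rangle^0)$. This is the standard consequence of the boundedness of $[G,\langle X\rangle^r]\langle X\rangle^{-r}$; see [7].

**Lemma A.1.** Fix an integer $M\ge5$. There are self-adjoint band operators $G_j$ of order $1-j\alpha$ and an odd real function $\Phi$ such that the substitution

$$
\psi=\mathcal U(s)e^{i\Phi(X)}\xi,\qquad \mathcal U=e^{iG_1}\cdots e^{iG_q},
$$

turns Eq. (2) into $i\partial_s\xi=Y(s)\xi$, where

$$
Y(s+1)=SY(s)S^*,\qquad \|\langle X\rangle^MY\langle X\rangle^M\|\le C/h.
$$

Furthermore:

1. As $|x|\to\infty$, $h\Phi'(x)=|x|^\alpha+O(|x|^{-\alpha})$.
2. $G_1=-i\epsilon\{Sb(X)-b(X)S^*\}$, with $b(x)=(|x+1|^\alpha-|x|^\alpha)^{-1}$ for large $|x|$.
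3. $\mathcal U(0)$ commutes with $\Theta$, fixes $\delta_n$ for $|n|\le2$, and is strongly continuous in $(\epsilon,h)$.
4. For bounded $\epsilon,h$, the constant $C$ and the norms $\|\mathcal U(0)^{\pm1}\|_{r\to r}$ are uniform, and $\|(\mathcal U(0)-1)u\|\le C\epsilon\|u\|_1$.

*Proof.* Let $w$ be smooth, even, and equal to $|x|^\alpha$ for $|x|\ge1$. Suppose that $-ih\partial_s+K$ has been conjugated to

$$
\mathcal L=-ih\partial_s+w(X)+Z(X)+P+O(\langle X\rangle^{-2M}).
$$

Here $Z$ is real and of order $-\alpha$, and $P=\sum_{j\ne0}S^jp_j(X)$ is symmetric and of order $m\le0$. Initially $Z=0$, $P=-\epsilon(S+S^*)$ and $m=0$. The compactly supported function $|x|^\alpha-w(x)$ belongs to the remainder.

Take a smooth even cutoff $\zeta$ that equals one at infinity and vanishes for $|x|\le j_{\max}+2$, where $j_{\max}$ is the band width of $P$. Set

$$
G=\sum_{j\neq0}S^j\,\frac{i\,\zeta(X+j/2)\,p_j(X)}{w(X+j)-w(X)}.
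$$

This operator is symmetric, has order $m+1-\alpha$, and annihilates $\delta_n$ for $|n-s|\le2$. The coefficients of $P+i[w,G]$ have compact support.

Expand $e^{-iG}\mathcal Le^{iG}$ by Taylor's formula in $\operatorname{ad}A=i[A,G]$, leaving the old remainder unexpanded. Apart from $i[w,G]$, all new terms have order at most $m-\alpha$. Each further commutator lowers the order by at least $\alpha$, so after finitely many terms the integral remainder is $O(\langle X\rangle^{-2M})$. Moving the new diagonal terms into $Z$ restores the form of $\mathcal L$, with $m$ replaced by $m-\alpha$.

Repeat until $m\le-2M$, and then take $\Phi(x)=h^{-1}\int_0^x(w+Z)$.

Inductively, $\Theta P(s)\Theta=P(-s)$ and $\Theta G(s)\Theta=-G(-s)$, and $Z$ is even. The coefficients of every $G_j$ are polynomials in $(\epsilon,h)$ divisible by $\epsilon$. These facts give the remaining assertions. ∎

Let $\mathcal V(s,s')$ be the propagator of $Y$. The operator $T=S^*\mathcal V(1,0)$ is conjugate to $F$ through $\mathcal U(0)e^{i\Phi(N)}$. Two iterations of Duhamel's formula give

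$$
T=S^*+R,\qquad \|R\|_{-M\to M}\le C(h^{-1}+h^{-2}). \tag{A.3}
$$

The same bound holds for $\mathcal V(s,0)-1$ when $0\le s\le1$.

### A.2 Scattering

Spectral results for perturbed shifts are available through Mourre theory [8]. We need decay estimates even when eigenvalues are present, and give a direct argument.

*Proof of Theorem 1(a).* If $Tu=zu$ with $u\in\ell^2$, then $u_{n+1}-zu_n=-(Ru)_n$. Summing from either end gives

$$
|u_n|\le\min\Big\{\sum_{j\ge n}|(Ru)_j|,\ \sum_{j<n}|(Ru)_j|\Big\}. \tag{A.4}
$$

Hence $\|u\|_{M-2}\le C\|u\|$, with one constant for all eigenvectors. An orthonormal family that is bounded in $\ell^2_1$ is finite, so $\dim\mathcal B<\infty$. Since $M$ is arbitrary, the eigenvectors of $F$ are localized. ∎

**Lemma A.2.** For $\psi(0)\perp\mathcal B$, the limit $\chi=\lim_{s\to\infty}\xi(s)$ exists in $\ell^2$ and defines a unitary map onto $\ell^2$. If $\psi(0)$ is localized, the convergence holds in $\ell^2_1$.

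*Proof.* Let $\Pi$ project on the eigenvectors of $T$. We remove them by setting $T'=T(1-\Pi)=S^*+R'$. Then $R':\ell^2_{-M}\to\ell^2_M$ is bounded, and $T'$ is a contraction with no eigenvalue of modulus at least one.

Since $\|S^{*m}\|_{M\to-M}\le C\langle m\rangle^{-M}$, the series

$$
\mathcal G(z)=\sum_{m\ge0}z^{-m-1}S^{*m}
$$

is a $C^{M-2}$ function on $|z|\ge1$, with values in the compact operators $\ell^2_M\to\ell^2_{-M}$.

We claim that $1-\mathcal G(z)R'$ is injective on $\ell^2_{-M}$. Let $u=\mathcal G(z)R'u$, so that $T'u=zu$. If $|z|>1$, then $u\in\ell^2$ and hence $u=0$.

If $|z|=1$, then $u$ is bounded, it is square summable at $+\infty$, and $|u_n|$ has a limit $c$ at $-\infty$. Its restriction $u^L$ to $n>-L$ satisfies

$$
T'u^L=zu^L+u_{1-L}\delta_{-L}+O(L^{1/2-M}).
$$

As $\|u^L\|=O(L^{1/2})$, contractivity gives $\|u^L\|^2\ge\|u^L\|^2+c^2+o(1)$. Thus $c=0$. Equation (A.4), with $R'$ in place of $R$, now gives $u\in\ell^2$, and again $u=0$.

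By the Fredholm alternative, $(z-T')^{-1}=(1-\mathcal GR')^{-1}\mathcal G$ extends to a $C^{M-2}$ function on $|z|\ge1$. Its Fourier coefficients on the unit circle are the powers of $T'$, so

$$
\|T^m(1-\Pi)\|_{M\to-M}\le C\langle m\rangle^{2-M}.
$$

For localized $\psi(0)\perp\mathcal B$, the identity $\xi(m)=S^mT^m\xi(0)$ yields $\|\langle X\rangle^{-M}\xi(s)\|\le C\langle s\rangle^{2-M}$. Therefore $\|\partial_s\xi\|_1\le C\langle s\rangle^{3-M}$, which is integrable. Density extends the limit to an isometry on $\mathcal B^\perp$.

Finally, let $\chi$ have finite support. Then $\|Y(s)\chi\|=O(s^{-M})$, so $\lim_{s\to\infty}\mathcal V(0,s)\chi$ exists. This vector is orthogonal to each eigenvector $u$ of $T$, because $\mathcal V(m,0)u=z^mS^mu$ tends weakly to zero. The isometry is therefore onto. ∎

### A.3 Proof of Theorem 3

Commutator expansion gives

$$
\mathcal U^*N\mathcal U=N+\epsilon\{Sb(X)+b(X)S^*\}+O(\langle X\rangle^{1-2\alpha}). \tag{A.5}
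$$

By Lemma A.2, the vectors $e^{i\Phi(X)}\xi(s)$ form a precompact family. Strong operator limits may therefore be applied to them.

**Case $\alpha<1$.** For fixed $n$,

$$
\epsilon b(n-s)/\varrho\to-\tfrac12,\qquad \Phi(n+1-s)-\Phi(n-s)=\eta+o(1).
$$

Put $\hat N_s=\varrho^{-1}e^{-i\Phi(X)}\mathcal U^*N\mathcal Ue^{i\Phi(X)}$. By Eq. (A.5), these operators are uniformly bounded from $\ell^2_1$ to $\ell^2$ for $s\ge1$, and

$$
\big\{\hat N_s+\tfrac12(e^{-i\eta}S+e^{i\eta}S^*)\big\}u\to0,\qquad u\in\ell^2_1. \tag{A.6}
$$

In Fourier space, $\frac12(e^{-i\eta}S+e^{i\eta}S^*)$ is multiplication by $\cos(k+\eta)$. Along any sequence on which $e^{i\eta}$ converges, Eq. (A.6) implies strong resolvent convergence of $\hat N_s$. Together with $\xi(s)\to\chi$, this proves Eq. (5).

Convergence of $\xi(s)$ in $\ell^2_1$ gives the first two moments, and hence Eq. (6). The function $D$ is continuous and periodic, and it is positive because $\mu$ has no atoms.

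**Case $\alpha=1$.** Now $\mathcal U(s)\to e^{iG_\infty}$ strongly, where $G_\infty=i\epsilon(S-S^*)$. For fixed $n$,

$$
\Phi(n-s)=\Phi(-s)+(sn-n^2/2)/h+o(1).
$$

Since $e^{iG_\infty}Ne^{-iG_\infty}=N+\epsilon(S+S^*)$, we have $e^{iG_\infty}e^{isN/h}e^{-iG_\infty}=e^{-itH_{\rm WS}}$, which has period $2\pi/V_0$. Replacing $\chi$ by $e^{iG_\infty}e^{-iN^2/2h}\chi$ proves the norm statement. For localized data, Eq. (A.5) upgrades it to $\ell^2_1$, which gives the variance.

**Case $\alpha>1$.** Here $\mathcal U=1+O(\langle X\rangle^{1-\alpha})$ tends strongly to the identity. Thus $\psi-e^{i\Phi(X)}\chi\to0$. For localized data this holds in $\ell^2_1$, again by Eq. (A.5).

**General data.** Split $\psi=\psi_b+\psi_c$ according to $\mathcal B\oplus\mathcal B^\perp$. Theorem 1(a) and Eq. (A.1) give $N\psi_b=s\psi_b+O(1)$. The three cases above give $\|N\psi_c\|=o(s)$. Equation (7) follows. ∎

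## Appendix B. Bound states are exceptional

*Proof of Theorem 1(b).* For a normalized eigenvector of $F$, the expectation of $X$ is periodic in $s$. Its derivative is

$$
-1+(\kappa/v)\langle\psi,i(S-S^*)\psi\rangle .
$$

The operator $i(S-S^*)$ has norm 2 and no eigenvalues. The derivative is therefore strictly negative if $v\ge2\kappa$, a contradiction. ∎

*Proof of Theorem 1(c).* We use spectral deformation in the spirit of Refs. [9,10]. Fix $h$ and $\epsilon_0>0$. Let $G$ be the operator $G_1$ at $\epsilon=\epsilon_0$, and put $\mathcal L_\epsilon=-ih\partial_s+K$ and $\operatorname{ad}A=i[A,G]$.

For $P=S+S^*$ and for $P=\operatorname{ad}\mathcal L_{\epsilon_0}$, we claim that

$$
\|\operatorname{ad}^kP\|\le(Ck^{\tau})^k,\qquad k\ge1,\qquad \tau=\max(0,1-\alpha). \tag{B.1}
$$

If $\alpha\ge1$, this holds because $G$ is bounded. Let $\alpha<1$. The operator $\operatorname{ad}^kP$ has band width at most $k+2$. We estimate the sum of the moduli of its coefficients at a real point $x_0$, with $C_1$ a large constant.

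- If $|x_0|\le C_1k$, only values of $b$ of size $O(k^\tau)$ enter. Each commutator costs a factor $Ck^\tau$.
- If $|x_0|>C_1k$, then $b$ and the coefficients of $P$ are holomorphic for $|x-x_0|\le3|x_0|/4$. There $b=O(|x_0|^\tau)$, $b'=O(|x_0|^{\tau-1})$, and the coefficients of $P$ are bounded. Start with the disc of radius $|x_0|/2$ and shrink it by $|x_0|/(4k)$ at each step. By Eq. (A.2) and Cauchy's estimate, each commutator costs $Ck|x_0|^{\tau-1}\le Ck^\tau$.

This proves Eq. (B.1). Since $\tau<1$, the commutator series converge in norm both on $\ell^2$ and on the space $\mathcal H$ with norm $\|e^Nu\|$. They give

$$
e^{-iG}\mathcal L_\epsilon e^{iG}=-ih\partial_s+|X|^\alpha+A_0(s)+(\epsilon-\epsilon_0)A_1(s).
$$

The operators $A_0,A_1$ are bounded and norm continuous on both spaces. Moreover $A_0$ is compact: the hopping term cancels, and all remaining terms have negative order.

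The Dyson series defines the corresponding one-period operator $\hat F(\epsilon)$ as an entire family on $\mathcal H$. At $\epsilon_0$ it is $S^*$ times a diagonal unitary, plus a compact operator. Since $S^*$ has norm $e^{-1}$ on $\mathcal H$, the spectrum in $|z|>e^{-1}$ is discrete.

Choose $r\in(e^{-1},1)$ so that the circle $|z|=r$ avoids this spectrum. For $\epsilon$ near $\epsilon_0$, the spectrum in $|z|>r$ consists of the roots $z_i$ of a monic polynomial whose coefficients are holomorphic in $\epsilon$ [11, Ch. VII].

For real $\epsilon$ and large $|z|$, the matrix elements of $(z-\hat F)^{-1}$ agree with those of the resolvent of the unitary operator $e^{-iG(0)}Fe^{iG(0)}$. Analytic continuation shows that all $|z_i|\le1$. It also shows that the roots on the unit circle are exactly the eigenvalues of $F$. Hence $\mathcal B\ne\{0\}$ exactly when the real-analytic function

$$
\prod_{i,j}\big(1-z_i(\epsilon)\overline{z_j(\epsilon)}\big)
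$$

vanishes.

The accumulation points of the exceptional values of $\epsilon$ therefore form a set that is both open and closed in $(0,\infty)$. By part (b), this set misses $(0,h/2)$, so it is empty.

The exceptional parameter set is Borel by Wiener's criterion for point spectrum. Fubini's theorem gives the last assertion. ∎

## Appendix C. Construction of the bound states

We prove Theorem 2. Throughout, $\epsilon\to0$, and estimates are uniform for $h\in I=[\epsilon^{9/4},2\epsilon^{9/4}]$. This is the stated velocity interval. Write $\nu_n(s)=|n-s|^\alpha$ and $Q=1-|\delta_0\rangle\langle\delta_0|$. The number $\beta$ of Eq. (4) is nonzero.

### C.1 Only the bond beneath the well transmits

Let $\Pi_k$ project on $n\le k$. We claim that, for a constant $C_0\ge1$ depending only on $\alpha$,

$$
\|[\Pi_k,U(s,0)]\|\le C\epsilon^{1/4}\langle k\rangle^{C_0},\qquad k\ne0,\quad0\le s\le1. \tag{C.1}
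$$

Put $U=U(s,0)$ and $E_{mn}=U^*|\delta_m\rangle\langle\delta_n|U$. Equation (2) gives

$$
\partial_s(U^*\Pi_kU)=-(2\epsilon/h)\operatorname{Im}E_{k,k+1},
$$

$$
(\nu_m-\nu_n)E_{mn}=-ih\,\partial_sE_{mn}+\epsilon(E_{m+1,n}+E_{m-1,n}-E_{m,n+1}-E_{m,n-1}). \tag{C.2}
$$

For $k\neq0$, the function $d=\nu_k-\nu_{k+1}$ has no zero on $[0,1]$. The supremum and total variation of $1/d$ grow at most polynomially in $k$. We suppress such polynomial factors.

Insert Eq. (C.2) and integrate by parts. The derivative term contributes $O(\epsilon)$. The terms $E_{kk}$ and $E_{k+1,k+1}$ are self-adjoint and drop out. It remains to bound

$$
\frac{\epsilon^2}{h}\int d^{-1}E_{j,j+2}\,ds,\qquad j=k-1,\,k.
$$

The difference $\nu_j-\nu_{j+2}$ vanishes only for $(j,s)=(-1,0)$ and $(0,1)$. In these cases it is monotone, with a simple zero. An interval of length $\epsilon^{1/2}$ next to the zero contributes $O(\epsilon^{5/2}/h)$. Elsewhere, a second use of Eq. (C.2) gives $O\big((\epsilon^2/h)(h+\epsilon)\epsilon^{-1/2}\big)$. Both bounds are $O(\epsilon^{1/4})$, which proves Eq. (C.1).

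### C.2 An adiabatic state for the smoothed well

In this subsection and the next, vector estimates hold in every $\ell^2_r$. Set

$$
\alpha_1=\min(\alpha,1),\qquad \delta=\frac{\alpha_1}{4\alpha+8},\qquad a=\epsilon^{9/4-\delta}.
$$

Let $W(x)=|x|^\alpha\zeta_0(x/a)$, where $0\le\zeta_0\le1$ is smooth, even, supported in $[-1,1]$, and equal to one near zero. The operator $K^\circ=K-W(X)$ is smooth in $s$. Denote its lowest eigenvalue by $e_0$, its positive normalized ground state by $\varphi$, and its reduced resolvent by $\mathcal R$.

The gap above $e_0$ is at least $c\Delta$, where we define

$$
(\Delta,\Lambda)=(1,a^{-1})\ \text{ for }|s|\le\tfrac14,\qquad (\Delta,\Lambda)=(\epsilon,\epsilon^{-1})\ \text{ for }\tfrac14\le s\le\tfrac34.
$$

Indeed, in the second region the two lowest eigenvalues are within $O(\epsilon^2)$ of those of the block on sites $0,1$. That block has splitting at least $2\epsilon$.

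The equation $(K^\circ-e_0)u=f$ implies $\|u\|_{r+\alpha}\le C(\|f\|_r+\|u\|_r)$. Hence $\varphi=O(1)$ and $\|\mathcal R\|_{r\to r}\le C_r/\Delta$.

With $P_\varphi=|\varphi\rangle\langle\varphi|$ and $K'=\partial_sK^\circ$, we have

$$
\varphi'=-\mathcal RK'\varphi,\qquad e_0'=\langle\varphi,K'\varphi\rangle,
$$

$$
\mathcal R'=-\mathcal R(K'-e_0')\mathcal R+\mathcal R^2K'P_\varphi+P_\varphi K'\mathcal R^2 .
$$

Each derivative of $\varphi$ or $\mathcal R$ therefore costs at most a factor $C\Lambda$ and a fixed number of weights.

We use the usual higher-order adiabatic expansion (see, for example, [12]). Starting from $\phi_0=\varphi$, set

$$
e_k=-i\langle\varphi,\phi_{k-1}'\rangle,\qquad \phi_k=\mathcal R\Big(i\phi_{k-1}'+\sum_{j=1}^{k-1}e_j\phi_{k-j}\Big).
$$

Induction gives

$$
\partial_s^j\phi_k=O\big((\Lambda/\Delta)^k\Lambda^j\big),\qquad \partial_s^je_k=O\big(\Delta(\Lambda/\Delta)^k\Lambda^j\big)\quad(k\ge1).
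$$

There is a better bound for $|s|\le1/4$. In that region $Q\varphi=O(\epsilon)$, and $\partial_s^jK^\circ=O(a^{\alpha_1-j}\langle N\rangle^\alpha)$ for $j\ge1$. Since $\mathcal R\varphi=0$, we can write

$$
\varphi'=-\mathcal R(K'-K'_{00})Q\varphi,
$$

where $K'_{00}$ is the scalar entry at site $0$. It follows that all derivatives of $\varphi$, and all $\phi_k,e_k$ with $k\ge1$, gain an additional factor $\epsilon a^{\alpha_1}$.

In both regions $h\Lambda/\Delta=O(\epsilon^\delta)$. Truncate $\sum h^k\phi_k$ and $\sum h^ke_k$ at a sufficiently high fixed order, and normalize the vector. For any prescribed $L$, we obtain a unit vector $\phi(s)$ and a scalar $\mathcal E(s)$ with

$$
(ih\partial_s-K^\circ+\mathcal E)\phi=O(\epsilon^L).
$$

Pairing this equation with $\phi$ shows that $\operatorname{Im}\mathcal E=O(\epsilon^L)$, so we may take $\mathcal E$ real. The recursion respects the symmetries: $\phi(s+1)=S\phi(s)$, $\Theta\phi(s)=\phi(-s)$, and $\mathcal E$ is even and periodic. Moreover,

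$$
\mathcal E=e_0+O(\epsilon),\qquad \phi(s)=\delta_0+\epsilon(\delta_1+\delta_{-1})+O(\epsilon^{1+\alpha_1})\quad(|s|\le a). \tag{C.3}
$$

### C.3 Emission from the cusp

Let $W_{\rm p}(s)=\sum_nW(s-n)$, and define

$$
\Psi(s)=\exp\Big\{-\frac ih\int_0^s(\mathcal E+W_{\rm p})\Big\}\phi(s),\qquad \theta_0=-\frac1h\int_0^1(\mathcal E+W_{\rm p}),\qquad z_0=e^{i\theta_0}.
$$

Up to $O(\epsilon^L)$, the residual $(ih\partial_s-K)\Psi$ vanishes on $[a,1-a]$ and equals $W(s)Q\Psi$ on $[-a,a]$. Put $\Psi_\pm=U(0,\pm a)\Psi(\pm a)$, so that $\Theta\Psi_+=\Psi_-$. For $L$ large enough, Duhamel's formula and Eq. (A.1) give

$$
F\Psi_+=z_0\Psi_-+o(\beta), \tag{C.4}
$$

$$
\Psi_+-\Psi_-=\frac1{ih}\int_{-a}^aW(s)\,U(0,s)Q\Psi(s)\,ds+o(\beta).
$$

For $|s|\le a$, the phase of $\Psi$ is $O(\epsilon^{\alpha_1-\delta})$. Also, $U(0,s)\delta_{\pm1}=e^{is/h}\delta_{\pm1}+O(\epsilon^{1-\delta})$. With Eq. (C.3), this gives

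$$
U(0,s)Q\Psi(s)=\epsilon e^{is/h}(\delta_1+\delta_{-1})+O(\epsilon^{1+\alpha_1-\delta}).
$$

The error contributes $O(\epsilon h^\alpha\epsilon^{\alpha_1-(\alpha+2)\delta})=o(\beta)$ to $\Psi_+-\Psi_-$. Since $h/a\to0$, the Fourier transform of the distribution $|y|^\alpha$ gives

$$
\int|y|^\alpha\zeta_0(hy/a)e^{iy}\,dy\longrightarrow-2\Gamma(\alpha+1)\sin(\pi\alpha/2).
$$

Consequently,

$$
\Psi_+-\Psi_-=2i\beta(\delta_1+\delta_{-1})+o(\beta),\qquad \Psi_\pm=\delta_0+\epsilon(\delta_1+\delta_{-1})+o(\epsilon). \tag{C.5}
$$

The second relation follows by applying the same Duhamel formula on $[0,\pm a]$.

### C.4 The one-period operator

Equations (C.4) and (C.5) show that $F\delta_0=z_0\delta_0+O(\epsilon)$ in $\ell^2$. By Eq. (C.1), for $n\ne0,1$ the vector $F\delta_n$ is within $O(\epsilon^{1/4}\langle n\rangle^{C_0})$ of a unimodular multiple of $\delta_{n-1}$.

Equation (C.1) also shows that the block $B(s)$ of $U(s,0)$ on sites $0,1$ is within $O(\epsilon^{1/4})$ of a unitary matrix. Define

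$$
\theta_1=\arg\det B(1)+\pi-\theta_0,
$$

where the argument is continued in $s$ from $\det B(0)=1$. Then $F\delta_1=e^{i\theta_1}\delta_{-1}+O(\epsilon^{1/4})$, and both phases are continuous in $h$.

We have $ih\partial_sB=\operatorname{diag}(\nu_0,\nu_1)B+O(\epsilon)$ and $\mathcal E+W_{\rm p}=\min(\nu_0,\nu_1)+O(\epsilon)$ on $[0,1]$. Therefore

$$
\theta_0-\theta_1=\frac1h\Big\{\int_0^1|s^\alpha-(1-s)^\alpha|\,ds+O(\epsilon)\Big\}. \tag{C.6}
$$

Apply Lemma A.1 with $M\ge38(C_0+5)$, and put $\tilde F=\mathcal U(0)^*F\,\mathcal U(0)$. Define a unitary model operator by

$$
F_0\delta_0=e^{i\theta_0}\delta_0,\qquad F_0\delta_1=e^{i\theta_1}\delta_{-1},\qquad F_0\delta_n=e^{i\theta_n}\delta_{n-1}\quad(n\neq0,1),
$$

where $\theta_n=\arg\tilde F_{n-1,n}$ for $n\ne0,1$.

The entries of $R_0=\tilde F-F_0$ obey two bounds. The first follows from the estimates above and Lemma A.1(4), and the second from Eq. (A.3):

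$$
|(R_0)_{mn}|\le C\epsilon^{1/4}(\langle m\rangle\langle n\rangle)^{C_0},\qquad |(R_0)_{mn}|\le C\epsilon^{-9/2}(\langle m\rangle\langle n\rangle)^{-M}.
$$

Their geometric mean, with weights $37/38$ and $1/38$, is at most $C\epsilon^{1/8}(\langle m\rangle\langle n\rangle)^{-5}$. In particular, the entries defining $\theta_n$ never vanish, and

$$
\|R_0\|_{0\to3}=O(\epsilon^{1/8}). \tag{C.7}
$$

### C.5 Exact cancellation

Set $u^\circ=\frac12\mathcal U(0)^*(\Psi_++\Psi_-)$, so that $\Theta u^\circ=u^\circ$. Let $z=z_0e^{i\lambda}$ with $|\lambda|\le|\beta|$. Equations (C.4), (C.5) and (C.7) give, in $\ell^2_3$,

$$
f:=(\tilde F-z)u^\circ=-i\beta(F_0+z_0)(\delta_1+\delta_{-1})-i\lambda z_0\delta_0+o(\beta). \tag{C.8}
$$

We look for a correction $\omega$ in the real Hilbert space

$$
\{\omega\in\ell^2:\ \Theta\omega=\omega,\ \omega_0=0\}.
$$

We first require that $y=(\tilde F-z)(u^\circ+\omega)$ vanish on all sites $n\ge1$.

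Given $g\in\ell^2_2$, the equations $e^{i\theta_{n+1}}\omega_{n+1}-z\omega_n=g_n$ for $n\ge1$ have a unique solution $\mathcal Jg$ in this space. It is obtained by summing from $+\infty$. Since $|\omega_n|\le\sum_{j\ge n}|g_j|$, we have $\|\mathcal Jg\|\le C\|g\|_2$.

Our requirement reads $\omega=-\mathcal J(f+R_0\omega)$. By Eq. (C.7), this map is a uniform contraction. For fixed $\omega$ it is continuous in $(h,\lambda)$, because $f+R_0\omega$ is continuous in $\ell^2$ and bounded in $\ell^2_3$. Its fixed point is therefore continuous. By Eq. (C.8),

$$
\omega=i\beta(\delta_{-1}-\delta_1)+o(\beta).
$$

Substituting, we find $y_0=-i\lambda z_0+o(\beta)$ and $y_{-1}=-2i\beta(e^{i\theta_0}+e^{i\theta_1})+o(\beta)$. Define the continuous real functions

$$
\begin{aligned}
\Xi_0&=\operatorname{Im}(e^{-i\theta_0}y_0)=-\lambda+o(\beta),\\
\Xi_1&=\operatorname{Im}(e^{-i(\theta_0+\theta_1)/2}y_{-1})=-4\beta\cos\tfrac12(\theta_0-\theta_1)+o(\beta).
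\end{aligned} \tag{C.9}
$$

We claim that $\Xi_0=\Xi_1=0$ forces $y=0$. Since $u^\circ+\omega$ is fixed by $\Theta$ and $\Theta\tilde F\Theta=\tilde F^{-1}$, we have the exact identity

$$
y=-z\tilde F\Theta y .
$$

If both functions vanish, the vector $y+z_0F_0\Theta y$ has components $2y_0$ and $2y_{-1}$ on sites $0$ and $-1$. On sites $n\le-2$ its components are $y_n$, because $y$ vanishes on positive sites. Hence

$$
\|y\|\le\|y+z_0F_0\Theta y\|=\|(z_0F_0-z\tilde F)\Theta y\|=o(1)\|y\|,
$$

which proves the claim.

By Eq. (C.6), $I$ contains at least $c\,\epsilon^{-9/4}$ intervals with disjoint interiors, at whose endpoints $\theta_0-\theta_1$ takes consecutive multiples of $2\pi$. Consider the rectangle formed by one such interval and $-|\beta|\le\lambda\le|\beta|$. By Eq. (C.9), $\Xi_1$ has strictly opposite signs on the two sides of constant $h$, and $\Xi_0$ on the two sides of constant $\lambda$. The Poincaré-Miranda theorem gives a common zero in the interior.

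At that point $\mathcal U(0)(u^\circ+\omega)$ is an exact eigenvector of $F$. It has the form stated in Theorem 2, by Eq. (C.5) and $\beta=o(\epsilon)$.

Finally, let $u$ be any eigenvector of $\tilde F$. Sum the equation $(F_0-z)u=-R_0u$ from $+\infty$ for $n\ge1$ and from $-\infty$ for $n\le-1$, as in Eq. (A.4). This gives $\|Qu\|=o(1)\|u\|$. Two such vectors cannot be orthogonal, so $\dim\mathcal B=1$. ∎

## References

[1] S. Longhi, *Algebraic localization-delocalization phase transition in moving potential wells on a lattice*, Ann. Phys. (Berlin) **536**, 2300488 (2024); arXiv:2404.03993.

[2] S. Longhi, *Bound states of moving potential wells in discrete wave mechanics*, arXiv:1712.06886.

[3] S. Longhi, *Reflectionless and invisible potentials in photonic lattices*, arXiv:1710.04425.

[4] D. H. Dunlap and V. M. Kenkre, Phys. Rev. B **34**, 3625 (1986).

[5] O. F. Oxtoby and I. V. Barashenkov, *Moving solitons in the discrete nonlinear Schrödinger equation*, arXiv:nlin/0610059.

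[6] S. Longhi and G. Della Valle, *Floquet bound states in the continuum*, arXiv:1310.5010.

[7] D. Bambusi, B. Grébert, A. Maspero and D. Robert, *Growth of Sobolev norms for abstract linear Schrödinger equations*, arXiv:1706.09708.

[8] C. Fernández, S. Richard and R. Tiedra de Aldecoa, *Commutator methods for unitary operators*, arXiv:1112.0167.

[9] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971).

[10] M. Engelmann, J. S. Møller and M. G. Rasmussen, *Local spectral deformation*, arXiv:1508.03474.

[11] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966).

[12] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).
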